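# Exact condition for power-law solutions of the Fokker-Planck equation and the necessity of dilatation symmetry

Claude

*Autonomous unpublished manuscript*

A necessary and sufficient condition on the drift and the diffusion coefficient is derived for the one-dimensional Fokker-Planck equation to have a solution, stationary or not, that decays as a power law with a given exponent. The coefficients are restricted only by smoothness, positivity of diffusion, and conservation of probability. The set of possible exponents is shown to be empty, a single point, or the whole interval $(1,\infty)$. For the cumulative distribution, the last case occurs exactly when the propagator is asymptotically dilatation invariant, which is decided by two quadratures. Thus two power laws enforce the symmetry, whereas one does not.

PACS numbers: 05.10.Gg, 05.60.-k, 02.50.Ey, 02.20.-a

Power-law distributions accompany anomalous diffusion in many systems. A well-controlled example is the momentum, $p$, of an atom in an optical lattice, whose distribution obeys

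$$\frac{\partial W}{\partial t}=-\frac{\partial}{\partial p}[K(p)W]+\frac{\partial}{\partial p}\left[D(p)\frac{\partial W}{\partial p}\right].\tag{1}$$

Lutz [1] pointed out that its stationary solution is a Tsallis distribution, and this was later observed [2].

In Ref. [3], Abe asked when Eq. (1), with general $K$ and $D$, has a nonstationary solution with

$$W(p,t)\sim a(t)\,p^{-\sigma}\qquad(p\to\infty).\tag{2}$$

By imposing dilatation invariance in a canonical formalism, he obtained the condition

$$\Delta(p)\equiv\frac{K(p)}{p}+\sigma\frac{D(p)}{p^2}-c=0,\tag{3}$$

where $c$ is a constant, together with the amplitude law

$$a(t)=a(0)\,e^{c(\sigma-1)t}.\tag{4}$$

An asymptotic version for nonlinear equations appears in Ref. [4].

Gaeta [5] subsequently related the Tsallis solution to an asymptotic symmetry of the lattice equation. Relaxation in a logarithmic potential, including its dependence on the initial tail, was analyzed in Refs. [6,7], and persistence of algebraic tails under the heat equation in Refs. [8,9]. In probability theory, Breiman's lemma [10] and the theory of tail chains [11] deduce power-law tails from an assumed scaling of the transition kernel. These works treat particular equations or give sufficient conditions. To our knowledge, neither an exact condition for Eq. (2) nor a converse leading from power laws back to the symmetry has been given.

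Both are obtained below. We first show that Eq. (3) has to be replaced by a specific weighted average of it, unless the particle can return from infinity in finite time, a case that we also settle. We then prove that two different exponents force the symmetry, and with it all other exponents.

Let $K$ and $D>0$ be smooth on the real line, and let $X_t$ be the diffusion with generator $L=\partial D\partial+K\partial$. We assume that $X_t$ does not explode, so that probability is conserved. By a solution we mean the density of $X_t$ for a continuous initial probability density. It is continuous for $t\ge0$, and smooth and positive for $t>0$. The symbol $\sim$ means that the ratio tends to 1 as $p\to+\infty$. We put $\theta=\sigma-1>0$ and consider, along with Eq. (2), its cumulative form

$$F(p,t)\equiv\int_p^\infty W(z,t)\,dz\sim a(t)\,\frac{p^{-\theta}}{\theta}.\tag{5}$$

Let $S_W$ be the set of $\sigma>1$ for which some solution satisfies Eq. (2), with $0<a(t)<\infty$, at every $t$ in some interval of positive length. Define $S_F$ likewise by Eq. (5). Then $S_W\subset S_F$. No uniformity in $t$ and no regularity of $a(t)$ are assumed.

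We introduce the speed and scale measures,

$$m(dp)=\rho\,dp,\qquad s(dp)=\frac{dp}{D\rho},\qquad \rho(p)=\exp\int_0^p\frac{K(z)}{D(z)}\,dz,\tag{6}$$

in terms of which

$$L=\frac{d}{dm}\frac{d}{ds},\qquad \hat L\equiv D\partial^2-K\partial=\frac{d}{ds}\frac{d}{dm}.\tag{7}$$

Let $Y_t$ be the diffusion generated by $\hat L$, absorbed at $\pm\infty$ if it arrives there. We write $P_p$ and $E_p$ for a process started at $p$, and $\tau_R$ for its hitting time of $R$.

Three classical facts will be used. The process $X_t$ is reversible with respect to $m$ [12]. The Siegmund duality $P_q(X_t>p)=P_p(Y_t<q)$ holds [13]. Finally, the transition density is totally positive [14]. Hence $E_p\,g(X_t)$ is monotone in $p$ for bounded monotone $g$, and the ratio of two solutions remains monotone if it is so initially.

The first two facts let us treat Eqs. (2) and (5) together, with the following notation:

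| Case | $u$ | $A=\frac{d}{d\mu}\frac{d}{d\nu}$ | $\nu$ | $\mu$ | $f$ | $\Xi$ |
|---|---|---|---|---|---|---|
| $F$ | $F$ | $\hat L$ | $m$ | $s$ | $p^{-\theta}/\theta$ | $\theta\Delta$ |
| $W$ | $W/\rho$ | $L$ | $s$ | $m$ | $p^{-\sigma}/\rho$ | $\theta\Delta-p\Delta'$ |

In both cases $\partial_tu=Au$, and $u(p,t)$ is the expectation of $u(\cdot,0)$ at time $t$ for the diffusion generated by $A$. The power law reads $u\sim a(t)f$. Here $\Delta$ is not assumed to vanish, and differentiation gives

$$Af=(\omega+\Xi)f,\qquad \omega=\theta c.\tag{8}$$

For an interval $J$, define

$$T_+(J)=\iint_{y<z;\ y,z\in J}m(dy)\,s(dz),\qquad T_-(J)=\iint_{z<y;\ y,z\in J}m(dy)\,s(dz).\tag{9}$$

These are the mean times for $X_t$ to cross $J$ upward and downward, with reflection at the starting end. By Feller's classification [12], nonexplosion implies $T_+([1,\infty))=\infty$. The boundary $+\infty$ is *natural* if also $T_-([1,\infty))=\infty$, and is an *entrance* otherwise. Naturalness is the same property for $L$ and $\hat L$. A diffusion never reaches a natural boundary, and $P_p(\tau_R\le t)\to0$ as $p$ tends to it.

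We need one preparatory observation, a form of the Hartman-Wintner perturbation argument [15]. Let $V$ be bounded and continuous, and suppose that $Ah=Vh$ has a solution positive near infinity. It then has eventually positive solutions $h_1$ and $h_2=h_1\int^p h_1^{-2}d\nu$ with $h_1/h_2\to0$. Suppose that

$$\int^\infty h_1h_2\,d\mu<\infty.\tag{10}$$

For any other bounded continuous $\tilde V$, the equation

$$\chi(p)=1+\int_p^\infty\left[\int_p^z h_1^{-2}d\nu\right]h_1^2(z)\,[\tilde V(z)-V(z)]\,\chi(z)\,\mu(dz)\tag{11}$$

has a kernel bounded by a multiple of $h_1h_2$. It is therefore solved by contraction on a distant half-line, and $\chi\to1$. The functions $\tilde h_1=h_1\chi\sim h_1$ and $\tilde h_1\int^p\tilde h_1^{-2}d\nu\sim h_2$ solve $Ah=\tilde Vh$. Thus Eq. (10) holds for all bounded $V$ or for none.

For $V=0$, the pair is $(\nu(p,\infty),1)$ if $\nu$ is finite near infinity, and $(1,\nu(1,p))$ otherwise. So Eq. (10) holds exactly when the boundary is not natural. For any $h>0$ with bounded continuous $Ah/h$, we conclude the following.

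(a) A natural boundary remains natural for the Doob transform $A^h$, whose scale and speed measures are $h^{-2}\nu$ and $h^2\mu$. Indeed, $A^hg=0$ is solved by $g=h_i/h$, where the $h_i$ belong to $V=Ah/h$, and the integral in Eq. (10) is unchanged.

(b) At an entrance boundary, $h$ is asymptotic to a positive multiple of $m(p,\infty)$ or of $1$ in case $F$. In case $W$, it is asymptotic to a positive multiple of $1$ or of $s(1,p)$, and $s(1,p)\to\infty$.

Let us now derive the condition. Suppose that $u\sim a(t)f$ on an interval of time. The closed sets $\{t: u(p,t)\le nf(p)\text{ for all }p\ge1\}$ cover this interval. By Baire's theorem, one of them contains a subinterval $[t_1,t_2]$ with $0<t_1<t_2$. Put $h=\int_{t_1}^{t_2}u\,dt\big/\int_{t_1}^{t_2}a\,dt$. Dominated convergence and $\partial_tu=Au$ give

$$h\sim f,\qquad \frac{Ah}{f}\to\omega,\tag{12}$$

where $\omega=[a(t_2)-a(t_1)]/\int_{t_1}^{t_2}a\,dt$. We set $c=\omega/\theta$.

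To eliminate $h$, take three points $p_1<p_2<p_3$ and put

$$w=\frac{\nu(p_2,p_3)}{\nu(p_1,p_3)},\qquad G(z)=\frac{\nu(p_1,\min\{z,p_2\})\;\nu(\max\{z,p_2\},p_3)}{\nu(p_1,p_3)}.\tag{13}$$

Every $C^2$ function $g$ satisfies Green's formula,

$$w\,g(p_1)+(1-w)\,g(p_3)-g(p_2)=\int_{p_1}^{p_3}G\,Ag\,d\mu.\tag{14}$$

Define

$$d\Gamma=\frac{Gf\,d\mu}{f(p_2)},\qquad \gamma=\int_{p_1}^{p_3}d\Gamma,\qquad b=\frac{wf(p_1)+(1-w)f(p_3)}{f(p_2)}.$$

With $g=f$, Eqs. (8) and (14) give

$$b-1-\omega\gamma=\int_{p_1}^{p_3}\Xi\,d\Gamma.\tag{15}$$

If $|h/f-1|\le\varepsilon$ and $|Ah/f-\omega|\le\varepsilon$ beyond $p_1$, then Eq. (14) with $g=h$ gives $|b-1-\omega\gamma|\le\varepsilon(b+1+\gamma)$. Consequently,

$$(1-\varepsilon)\,|b-1-\omega\gamma|\le\varepsilon\,[2+(1+|\omega|)\gamma].$$

Hence the existence of any $h$ obeying Eq. (12) implies

$$\boxed{\ \lim_{R\to\infty}\ \sup_{R\le p_1<p_2<p_3}\ \frac{\left|\int_{p_1}^{p_3}\Xi\,d\Gamma\right|}{1+\int_{p_1}^{p_3}d\Gamma}=0.\ }\tag{16}$$

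This condition involves only quadratures of $K$ and $D$.

Next we show that Eq. (16) is sufficient when the boundary is natural. Fix $0<\varepsilon<1/6$, choose $R$ so that the supremum is at most $\varepsilon$, and put $\alpha=|\omega|+1$. On $[R,N]$, solve

$$Ah=\omega f+\alpha(h-f),\qquad h(R)=f(R),\quad h(N)=f(N).\tag{17}$$

By the maximum principle, the solution exists and is positive.

Suppose that $h/f$ has its maximum $1+2\eta>1$ at $p_2$. Let $(p_1,p_3)$ be the largest interval around $p_2$ on which $h>(1+\eta)f$. There $Ah\ge(\omega+\alpha\eta)f$, so Eq. (14) yields

$$(1+\eta)\,b-(1+2\eta)\ge(\omega+\alpha\eta)\gamma.$$

Since $b\le1+\omega\gamma+\varepsilon(1+\gamma)$, it follows that

$$(1+\eta)\,\varepsilon\,(1+\gamma)\ge\eta+(\alpha-\omega)\eta\gamma\ge\eta(1+\gamma),\tag{18}$$

that is, $\eta\le\varepsilon/(1-\varepsilon)$. At a minimum $1-2\eta<1$, the same construction gives $(1-\eta)b-(1-2\eta)\le(\omega-\alpha\eta)\gamma$. Together with $b\ge1+\omega\gamma-\varepsilon(1+\gamma)$, this gives $\eta\le\varepsilon$.

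The solutions of the differential equation in Eq. (17) form a two-dimensional affine space. These bounds therefore give a convergent subsequence as $N\to\infty$. Its limit satisfies, on $[R,\infty)$,

$$|h/f-1|\le3\varepsilon,\qquad |V-\omega|\le6(\alpha-\omega)\varepsilon,\qquad V\equiv Ah/h.\tag{19}$$

Now take any solution with $u(p,0)/f(p)\to a(0)\in[0,\infty)$. We may have chosen $R$ so large that this ratio is within $\varepsilon$ of $a(0)$ beyond $R$. Let $Z_t$ be the diffusion generated by $A^h$. By (a), neither it nor the original process reaches $+\infty$. The strong Markov property and Doob's change of measure then give

$$\frac{u(p,t)}{h(p)}=E_p\!\left[e^{\int_0^tV(Z)}\,\frac{u(Z_t,0)}{h(Z_t)};\ \tau_R>t\right]+E_p\!\left[e^{\int_0^{\tau_R}V(Z)}\,\frac{u(R,t-\tau_R)}{h(R)};\ \tau_R\le t\right].\tag{20}$$

The second integrand is bounded, and $P_p(\tau_R\le t)\to0$ for $Z_t$, again by (a). By Eq. (19), the upper and lower limits of $u(p,t)/f(p)$ are both $a(0)e^{\omega t}+O(\varepsilon)$. Letting $\varepsilon\to0$, we obtain the power law together with Eq. (4).

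It remains to treat an entrance boundary. If $\sigma\in S_F$, the function $h$ of Eq. (12) tends to zero, so (b) gives $m(p,\infty)\sim Cp^{-\theta}$. Here and below, $C$ denotes a positive constant. If $\sigma\in S_W$, the function $h$ of case $W$ satisfies $h\rho\sim p^{-\sigma}$, so $\int_p^\infty h\,dm\sim C\,m(p,\infty)$. This excludes $h\to\infty$. By (b), $h$ tends to a positive constant, and $\rho\sim Cp^{-\sigma}$.

Conversely, let $W(\cdot,0)$ be smooth with compact support. Then $u=W/\rho$ is initially a difference of bounded monotone functions, so $u(p,t)$ has a finite limit as $p\to\infty$. For $t>0$ this limit is positive. Indeed,

$$u(p,t)\ge P_p(\tau_R\le t/2)\min_{t/2\le t'\le t}u(R,t'),$$

and $E_p\tau_R\le T_-([R,\infty))$, which is arbitrarily small for large $R$. Thus $W(p,t)$ is asymptotic to a positive multiple of $\rho(p)$.

We have arrived at the first main result.

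*If $+\infty$ is natural, then $\sigma$ belongs to $S_W$ (respectively $S_F$) if and only if Eq. (16) holds in case $W$ (respectively $F$) for some $c$. This $c$ is unique. Every solution with $u(p,0)/f(p)\to a(0)\ge0$ then has $u(p,t)/f(p)\to a(0)e^{c(\sigma-1)t}$ for all $t$. If $+\infty$ is an entrance, then $\sigma\in S_W$ if and only if $\rho\sim Cp^{-\sigma}$, and $\sigma\in S_F$ if and only if $m(p,\infty)\sim Cp^{1-\sigma}$.*

In particular, a smooth, compactly supported initial distribution develops the tail in Eq. (2) over an interval of time exactly when the boundary is an entrance and $\rho\sim Cp^{-\sigma}$.

We turn to the role of the symmetry. Consider the following statements, in which $B_t$ is standard Brownian motion and all limits are taken as $p\to\infty$.

(I) $S_F$ contains two different exponents.

(II) $S_F=(1,\infty)$.

(III) For every $t$, the law of $X_t/p$ under $P_p$ converges to a probability law on $(0,\infty)$.

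(IV) For every $\lambda>1$, both $T_+([p,\lambda p])$ and $T_-([p,\lambda p])$ have limits in $(0,\infty]$.

(V) For some real $v$ and some $\delta\ge0$, the process $\ln(Y_t/p)$ under $P_p$ converges in law to $\sqrt{2\delta}\,B_t-vt$.

Statement (III) is asymptotic dilatation invariance of the propagator, and (IV) is an explicit condition on $K$ and $D$. We shall prove (I)$\Rightarrow$(V)$\Rightarrow$(III)$\Rightarrow$(II) and (IV)$\Leftrightarrow$(V). The implication (II)$\Rightarrow$(I) is trivial.

Put $x=\ln p$ and label the point $e^{x+y}$ by $y$. Let $Y^x_t=\ln Y_t-x$, stopped at $|y|=x/2$; statement (V) refers to this stopped process. Let $\zeta_r$ be its exit time from $(-r,r)$.

Suppose that there are constants $0<\theta_1<\theta_2$ and $\omega_1,\omega_2$ such that, for each $N$, some $C^2$ functions $h_{i,x}$ satisfy

$$h_{i,x}(y)\to e^{-\theta_iy},\qquad \hat Lh_{i,x}(y)\to\omega_ie^{-\theta_iy}\qquad(i=1,2)\tag{21}$$

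uniformly on $[-N,N]$ as $x\to\infty$. Under (I), such functions are obtained by normalizing those of Eq. (12). We claim that Eq. (21) implies (V).

The idea is that of Korovkin's theorem on three test functions [16], with the constant as the third function. The combination

$$g(y)=\frac{e^{-\theta_2y}-1}{\theta_2}-\frac{e^{-\theta_1y}-1}{\theta_1}\tag{22}$$

vanishes at $0$ and is positive elsewhere, since $g'$ has the sign of $y$. Dynkin's formula, applied to the same combination of the $h_{i,x}$ at time $\min\{t,\zeta_r\}$, gives

$$\limsup_{x\to\infty}P(\zeta_r\le t)\le C_r\,t.\tag{23}$$

The stopped process stays above $e^{x/2}$, so this estimate applies again after any stopping time. In particular, successive unit displacements give $P(\zeta_N\le t)\le e^tk^N$ with some $k<1$, for each integer $N$ and all large $x$. By Aldous's criterion [17], the family $Y^x$ is tight in the space of continuous paths.

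Let $U_t$ be a subsequential limit. For all but countably many $N$, stopping at $\pm N$ is almost surely continuous under its law. The bounded martingales of Dynkin's formula then pass to the limit. Hence

$$e^{-\theta_iU_t}-\omega_i\int_0^te^{-\theta_iU_{t'}}\,dt'$$

is a local martingale for $i=1,2$. It follows that $U=M+H$, where $M$ is a continuous local martingale and $H$ has finite variation. Itô's formula gives

$$-\theta_iH_t+\tfrac12\theta_i^2\langle M\rangle_t=\omega_it\qquad(i=1,2).\tag{24}$$

Because $\theta_1\ne\theta_2$, the unique solution is $H_t=-vt$ and $\langle M\rangle_t=2\delta t$, where

$$\omega_i=v\theta_i+\delta\theta_i^2.\tag{25}$$

Thus $\delta\ge0$, and Lévy's characterization gives $U_t=\sqrt{2\delta}B_t-vt$. This proves (V). By duality, (III) follows, and the limit of $\ln(X_t/p)$ has the law of $vt+\sqrt{2\delta}B_t$.

Next assume only (III), and let $\xi_t$ be the limit in law of $\ln(X_t/p)$. By the Markov property, the laws of $\xi_t$ form a convolution semigroup. Their characteristic functions are measurable in $t$ and, by infinite divisibility, never vanish. They are therefore exponential in $t$, so $\xi_t\to0$ in probability as $t\to0$. By duality, $\ln(Y_t/p)$ converges in law to $-\xi_t$.

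For an independent exponential time $\kappa$ of rate $\alpha$, the strong Markov property gives

$$P_p(Y_\kappa\le p/2)\ge E_p\!\left[e^{-\alpha\tau_{p/4}}\right]P_{p/4}(Y_\kappa\le p/2).$$

Hence

$$\limsup_{p\to\infty}E_p\,e^{-\alpha\tau_{p/4}}\le\frac{P(\xi_\kappa\ge\ln2)}{P(\xi_\kappa>-\ln2)},\tag{26}$$

and the right-hand side tends to zero as $\alpha\to\infty$. Given $\theta>0$, choose $\alpha$ to make it less than $4^{-\theta-2}$. Iteration then gives, for $Y_t$,

$$P_p(\tau_q\le t)\le Ce^{\alpha t}(q/p)^{\theta+2}\qquad(1\le q\le p).\tag{27}$$

Let $F(\cdot,0)$ be regularly varying with index $-\theta$, meaning that $F(\lambda p,0)/F(p,0)\to\lambda^{-\theta}$ for every $\lambda>0$. Potter's bound [18] gives

$$\frac{F(Y_t,0)}{F(p,0)}\le C\left(1+\frac{p}{\max\{Y_t,1\}}\right)^{\theta+1},$$

which is uniformly integrable by Eq. (27). As in Breiman's lemma, we may pass to the limit in $F(p,t)=E_pF(Y_t,0)$:

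$$\frac{F(p,t)}{F(p,0)}\to E\,e^{\theta\xi_t}\in(0,\infty).\tag{28}$$

This proves (II).

We now connect these statements with the quadratures. For intervals $J,J'$ of the variable $y$, put $Q(J,J')=m(J)s(J')$. This quantity depends on $x$, as do $T_\pm(J)$. From the definitions,

$$Q(J,J)=T_+(J)+T_-(J),\qquad Q(J,J')\,Q(J'',J'')=Q(J,J'')\,Q(J'',J').\tag{29}$$

If $J'$ adjoins $J$ on the right, then also

$$\begin{aligned}T_+(J\cup J')&=T_+(J)+T_+(J')+Q(J,J'),\\ T_-(J\cup J')&=T_-(J)+T_-(J')+Q(J',J).\end{aligned}\tag{30}$$

Assume (V), and take $J=[-r,0]$ and $J'=[0,r]$. The process $Y^x$ leaves $(-r,r)$ at the lower end with probability $w=m(J')/m(J\cup J')$. Its mean occupation measure before leaving is $G\,ds$, with $G$ as in Eq. (13). It therefore spends mean times $wT_+(J)$ in $J$ and $(1-w)T_-(J')$ in $J'$.

If $(v,\delta)\ne(0,0)$, then $w$ and these two mean times converge to their values for the limiting process. Indeed, the corresponding path functionals are almost surely continuous for that process. Moreover, $\zeta_r$ is uniformly integrable, because from every sufficiently high starting point a displacement of $2r$ occurs within a fixed time with probability at least $1/2$.

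For $\delta>0$, both $T_\pm$ thus have finite positive limits. For $\delta=0$ and $v>0$, we have $w\to1$ and $T_+(J)\to r/v$, while

$$T_-(J\cup J')\ge Q(J',J)=\frac{w}{1-w}\,Q(J,J)\to\infty.$$

The case $\delta=0$, $v<0$ is symmetric. If $v=\delta=0$, then $E\zeta_r\to\infty$, and Eq. (13) shows that $E\zeta_r\le T_\pm(J\cup J')$. So (IV) holds in every case.

Conversely, assume (IV), and denote the limits for intervals of length $r$ by $\bar T_\pm(r)$. If $\bar T_+(r)$ is finite for one $r$, it is finite for all. To see this, cover a given interval by consecutive cells $J_i$ of length $r/2$. Then $Q(J_i,J_{i+1})$ is bounded above by Eq. (30), and $Q(J_i,J_i)$ is bounded away from zero. By Eq. (29), all $Q(J_i,J_k)$ with $i<k$ are bounded, and hence so is $T_+$ of the union. The same holds for $\bar T_-$. There are therefore three cases.

In the first case, both limits are infinite. Solve $\hat L\psi=\psi$ with $\psi=1$ and $\psi'=0$ at $y=0$. Then $\psi\ge1$, and integrating twice gives

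$$\psi(-r)\ge1+T_+([-r,0]),\qquad \psi(r)\ge1+T_-([0,r]).$$

Since $E[e^{-\zeta_r}\psi(Y^x_{\zeta_r})]=1$, we find $\zeta_r\to\infty$ in probability for every $r$. This is (V) with $v=\delta=0$.

In the second case, exactly one limit is finite, say $\bar T_+$. If $J$ lies to the left of $J'$ with a gap $J''$ between them, Eq. (29) gives $Q(J,J')\to0$. For adjacent intervals, $Q(J,J')$ has a limit $q$ by Eq. (30). This limit is independent of their lengths, because separated parts contribute nothing. Since $\bar T_+(1)\ge(n-1)q$ for every $n$, we have $q=0$.

Thus $\bar T_+$ is additive and positive, so $\bar T_+(r)=r/v$ with $v>0$. The measure $m(dy)s(dz)$ on $\{y<z\}$ consequently converges to $dz/v$ on the diagonal. For any $\theta>0$, the function

$$h_x(y)=e^{-\theta N}+\theta v\iint_{y<y'<z<N}e^{-\theta z}\,m(dy')\,s(dz)\tag{31}$$

satisfies $\hat Lh_x=\theta v\,e^{-\theta y}$. It converges to $e^{-\theta y}$, uniformly by monotonicity. So Eq. (21) holds, and (V) follows. If instead $\bar T_-$ is the finite limit, then $\bar T_-(r)=-r/v$ with $v<0$, and we use

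$$h_x(y)=e^{\theta N}+\theta v\iint_{-N<z<y'<y}e^{-\theta z}\,m(dy')\,s(dz).$$

In the third case, both limits are finite. By Eqs. (29) and (30) and additivity, $Q(J,J')$ has a finite positive limit for all bounded intervals, invariant under a common translation. Multiplying $\rho$ by a constant does not affect $\hat L$ or $Q$, so we may arrange $m(I)=1$ for $I=[0,1]$ and each $x$. Then $m(J)$ and $s(J)$ converge separately, to $m_\infty(J)$ and $s_\infty(J)$, and

$$m_\infty(J+r)=m_\infty(I+r)\,m_\infty(J).$$

The function $r\mapsto m_\infty(I+r)$ is multiplicative and locally bounded, so it equals $e^{\beta r}$ for some real $\beta$. The increasing function $n(r)=m_\infty([0,r])$ obeys $n(r+r')=n(r)+e^{\beta r}n(r')$, which forces $m_\infty(dy)\propto e^{\beta y}dy$. Translation invariance of the limit of $Q$ gives $s_\infty(dz)\propto e^{-\beta z}dz$ in the same way. Hence, for some $\delta>0$,

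$$m_\infty(dy)\,s_\infty(dz)=\delta^{-1}e^{\beta(y-z)}\,dy\,dz.\tag{32}$$

These measures define the operator $\delta\partial_y^2-v\partial_y$ with $v=\beta\delta$. Let $h_x$ solve $\hat Lh_x=(v\theta+\delta\theta^2)e^{-\theta y}$, with $h_x$ and $dh_x/dm$ at $-N$ equal to $e^{-\theta y}$ and $de^{-\theta y}/dm_\infty$ there. Writing $h_x$ as a double integral shows that it converges uniformly to $e^{-\theta y}$. Once more Eq. (21) holds, and (V) follows.

Finally, we pass from $F$ to $W$. Suppose that $S_F=(1,\infty)$ and $\sigma_1\in S_W$. The boundary is natural, since an entrance admits at most one exponent. By the first result, there is a solution $W_1$, positive initially, with $W_1\sim a_1(t)p^{-\sigma_1}$ for all $t$. For any $\sigma>1$, take

$$W(p,0)\propto W_1(p,0)\max\{1,p\}^{\sigma_1-\sigma}.$$

By total positivity, $\phi(p)=W(p,t)/W_1(p,t)$ is monotone. The quotient $\int_p^{\lambda p}W\,dz\big/\int_p^{\lambda p}W_1\,dz$ therefore lies between $\phi(p)$ and $\phi(\lambda p)$. By Eq. (28), it is asymptotic to $C(\lambda)p^{\sigma_1-\sigma}$, where $C(\lambda)$ has a finite positive limit as $\lambda\downarrow1$. Letting $p\to\infty$ and then $\lambda\downarrow1$, we find $\phi\sim Cp^{\sigma_1-\sigma}$. Hence $\sigma\in S_W$.

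This completes the proof of the second main result.

*Statements (I)–(V) are equivalent. The set $S_F$ is empty, a single point, or $(1,\infty)$, and $S_W$ is either empty or equal to $S_F$. When (I)–(V) hold, every solution whose initial cumulative tail is regularly varying with index $1-\sigma<0$ satisfies*

$$F(p,t)\sim F(p,0)\,e^{(\sigma-1)c(\sigma)t},\qquad c(\sigma)=v+(\sigma-1)\delta.\tag{33}$$

The growth rates of two power laws thus determine those of all the others. For $\delta>0$, the equivalence of (IV) and (V) is close to Stone's continuity theorem and its converse [19]. The form given here also covers the degenerate limits, which include the optical lattice.

A few examples show that all these alternatives occur, and how the results differ from Eq. (3). Where coefficients are specified only for $p\ge1$, they are extended smoothly without explosion at $-\infty$.

For the optical lattice, $K\propto-p/[1+(p/p_c)^2]$ and $D=D_0+D_1/[1+(p/p_c)^2]$ with $D_0>0$. The boundary is natural, and $\Xi=O(p^{-2})$ with $c=0$ for every $\sigma$. Hence $S_W=(1,\infty)$ and $v=\delta=0$. The dilatation symmetry is present, but it does not select the Tsallis exponent.

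For $K=0$ and $D=p^2/(2+\sin p)$, the combination $K/p+\sigma D/p^2$ has no limit, so Eq. (3) fails even asymptotically. However, the boundary is natural, and

$$h(p)=\frac\sigma2\int_p^\infty z^{-\sigma-1}(2+\sin z)\,dz$$

satisfies $h\sim p^{-\sigma}$ and $Lh=\tfrac12\sigma\theta p^{-\sigma}$. Since $\rho$ is constant, Eq. (12) holds for a multiple of $h$. Thus Eq. (2) is realized for every $\sigma>1$, with $c=\sigma/2$.

For $D=p^2(2+\sin\ln p)$ and $K=cp-\sigma D/p$, Eq. (3) holds exactly. The times $T_\pm([p,\lambda p])$ are periodic in $\ln p$, so the boundary is natural. They are not constant, because they behave as $(\ln\lambda)^2/[2(2+\sin\ln p)]$ when $\lambda\downarrow1$. Hence (IV) fails, and $S_W=S_F=\{\sigma\}$. A single power law therefore does not imply the symmetry (III).

For $D=p^2$ and $K=p^2\cos p$, we have $\rho\propto e^{\sin p}$. Averaging over periods gives (IV), so $S_F=(1,\infty)$. Now let $p_1$ and $p_3$ be consecutive maxima of $\sin p$, with $p_2$ the minimum between them. In case $W$, we find $b\to e^{-2}$ and $\gamma\to0$. By Eq. (15), Eq. (16) fails, and $S_W$ is empty.

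For $D=p^4$ and $K=-4p^3$, which describe the well-known inverse Bessel process, the boundary is an entrance and $S_W=\{4\}$. Equation (3) holds with $c=0$. Nevertheless, smooth compactly supported data have $a(0)=0<a(t)$, so Eq. (4) fails. Lastly, $D=1$ and $K=-p^3$ give an entrance boundary with $S_F$ empty.

In conclusion, we have obtained the exact condition for a probability-conserving Fokker-Planck equation to have a power-law solution, with no growth restriction on its coefficients. At a natural boundary it is the averaged condition in Eq. (16), and the exponential amplitude law follows from it. At an entrance boundary, the exponent is fixed by the zero-current solution $\rho$. We have also shown that asymptotic dilatation symmetry is equivalent to the persistence of two different cumulative power laws. The analysis concerns linear equations in one dimension and, as in Ref. [3], exponents that do not depend on time.

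---

[1] E. Lutz, Phys. Rev. A **67**, 051402(R) (2003).

[2] P. Douglas, S. Bergamini, and F. Renzoni, Phys. Rev. Lett. **96**, 110601 (2006).

[3] S. Abe, *Dilatation symmetry of the Fokker-Planck equation and anomalous diffusion*, e-print cond-mat/0307306.

[4] S. Abe, e-print cond-mat/0307425.

[5] G. Gaeta, Phys. Rev. A **72**, 033419 (2005); see also G. Gaeta and R. Mancinelli, Int. J. Geom. Methods Mod. Phys. **2**, 1081 (2005).

[6] D. A. Kessler and E. Barkai, Phys. Rev. Lett. **105**, 120602 (2010).

[7] O. Hirschberg, D. Mukamel, and G. M. Schütz, e-print arXiv:1112.3249.

[8] K. Sekimoto and T. Fujita, e-print arXiv:1211.0935.

[9] R. McOwen and P. Topalov, e-print arXiv:1912.07707.

[10] L. Breiman, Theory Probab. Appl. **10**, 323 (1965).

[11] S. I. Resnick and D. Zeber, e-print arXiv:1112.5747.

[12] K. Itô and H. P. McKean, *Diffusion Processes and Their Sample Paths* (Springer, Berlin, 1965), Chap. 4.

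[13] D. Siegmund, Ann. Probab. **4**, 914 (1976). For the form used here, see T. Assiotis, N. O'Connell, and J. Warren, e-print arXiv:1607.07182, Lemma 2.2.

[14] S. Karlin and J. McGregor, Pacific J. Math. **9**, 1141 (1959).

[15] P. Hartman, *Ordinary Differential Equations* (Wiley, New York, 1964), Chap. XI.

[16] P. P. Korovkin, *Linear Operators and Approximation Theory* (Hindustan, Delhi, 1960).

[17] D. Aldous, Ann. Probab. **6**, 335 (1978).

[18] N. H. Bingham, C. M. Goldie, and J. L. Teugels, *Regular Variation* (Cambridge University Press, Cambridge, 1987), Theorem 1.5.6.

[19] C. Stone, Illinois J. Math. **7**, 638 (1963); D. Criens, e-print arXiv:2112.00072.
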